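\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}

\begin{document}

\title{Homotopy exponents of representation spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every finite group and every prime $p$, which representation spheres $S^V$ satisfy an analog of the exponent theorems of James and Toda. They are those on which a Sylow $p$-subgroup acts trivially and, when $p=2$, the odd-dimensional ones on which it acts by scalars. In all other cases the unstable equivariant homotopy groups of $S^V$ contain $p$-torsion of arbitrarily large order, and we find its rate of growth up to a bounded factor. For a rotation of $S^3$ of odd prime order we find the exact exponent, which gives an equivariant form of Selick's theorem.
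\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

At any one prime, the torsion in the homotopy groups of a sphere is bounded \cite{james,toda}:

\begin{theorem}[James, Toda]\label{thm:JT}
For each prime $p$ and each $n\ge 0$, there are integers $e$ and $N_0$ such that the $p^e$-th power map of $\Omega^{N_0}S^n_{(p)}$ is null. In particular, $p^e$ annihilates $[\Sigma^NB,S^n]_{(p)}$ for every finite pointed complex $B$ and every $N\ge N_0$.
\end{theorem}

See \cite{cohen} for the formulation in terms of power maps; even spheres reduce to odd ones by the EHP sequence. At odd primes the best exponent is known \cite{selick,cmn,neisendorfer}:

\begin{theorem}[Selick, Cohen--Moore--Neisendorfer]\label{thm:CMN}
If $p$ is odd, the $p^n$-th power map of $\Omega_0^{2n+1}S^{2n+1}_{(p)}$ is null.
\end{theorem}

Now let $V$ be a real representation of a finite group $G$. The unstable equivariant homotopy groups of $S^V$ are
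\[
\pi^H_W(S^V)=[S^W,S^V]^H,
\]
where $H\subseteq G$ is a subgroup and $W$ is a representation of $H$. The equivariant exponent problem asks whether their $p$-torsion is bounded independently of $W$. For trivial $W$ these are homotopy groups of the ordinary sphere $S^{V^H}$. For other $W$, induction over cells gives a bound that grows with the dimension of $W$. This does not decide the matter, since the same induction gives a growing bound for the groups $[\Sigma^NB,S^n]$ of Theorem \ref{thm:JT}.

The closest earlier results that we know are stable. Mathew \cite[Theorem 6.6]{mathew} bounds the exponent of the $n$th equivariant stable homotopy group of $S^V$ in terms of the integer $n$. Landweber \cite{landweber} determines the possible degrees on fixed points of stable $C_2$-maps $S^{d\sigma}\to S^0$, where $\sigma$ is the sign representation; the least positive one is $2^{d/2+O(1)}$. We know of no earlier answer to the unstable problem, and the aim of this paper is to give one.

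\begin{definition}
Let $e^H(V;W)$ be the least $e\ge0$ such that $p^e$ annihilates $\pi^H_{W+N}(S^V)_{(p)}$ for all sufficiently large integers $N$. Put
\[
e_V(d)=\max\{e^H(V;W) : H\subseteq G,\ \dim W\le d\}.
\]
\end{definition}

These groups are finite for large $N$, by Serre's theorem. Our main result is a dichotomy:

\begin{thm}\label{thm:main}
Let $G$ be a finite group, $V$ a real representation of $G$, and $P\subseteq G$ a Sylow $p$-subgroup. Suppose that
\begin{enumerate}[\normalfont(i)]
\item $P$ acts trivially on $V$, or
\item $p=2$, the dimension of $V$ is odd, and $P$ acts on $V$ through the scalars $\pm1$.
\end{enumerate}
Then $e_V(d)$ is bounded. In every other case,
\[
e_V(d)=\frac{d}{2p-2}+O(1).
\]
\end{thm}

\begin{remark}
For $G=C_2$, the spheres $S^{1+\sigma}$, $S^{2\sigma}$ and $S^{4\sigma}$ thus have $2$-torsion of arbitrarily large order, while $S^{3\sigma}$ and $S^{5\sigma}$ have exponents. In cases (i) and (ii) we prove the full analog of the second assertion of Theorem \ref{thm:JT}: one $e$ and one $N_0$ serve for all finite $G$-complexes (Proposition \ref{prop:bounded}).
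\end{remark}

For a group of prime order the estimate holds for each $W$ separately:

\begin{thm}\label{thm:Cp}
Let $V$ be a nontrivial representation of $G=C_p$. If $p=2$, assume that $V$ is not an odd multiple of $\sigma$. Then there is a constant $C$ such that, for every representation $W$,
\[
\left|\,e^G(V;W)-\frac{\dim W-\dim W^G}{2p-2}\,\right|\le C.
\]
\end{thm}

For the three-sphere we can remove the error term. The next statement is the equivariant form of Selick's theorem, which is the case $n=1$ of Theorem \ref{thm:CMN}.

\begin{thm}\label{thm:selick}
Let $p$ be odd, let $G=C_p$, and let $\lambda$ be a nontrivial $2$-dimensional representation. Suppose that $W^G=0$ and $\dim W=2k>0$, and put $m=\lceil k/(p-1)\rceil$. Then $p^m$ annihilates
\[
\pi^G_{W+N}(S^{\lambda+1})_{(p)}
\]
for all $N\ge3$, and this group has an element of order $p^m$ for infinitely many $N$.
\end{thm}

\subsubsection*{Conventions}
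Representations are real, orthogonal and finite-dimensional, and $S(W)$ is the unit sphere of $W$. Complexes and maps are pointed, and a $G$-complex is \emph{free} if the action is free away from the basepoint. We say that $p^e$ \emph{kills} an abelian group if it annihilates its localization at $p$. We write $\Sph$ for the sphere spectrum, $K$ for $p$-complete complex $K$-theory, and $L$ for $K(1)$-localization. A spectrum with $G$-action is a functor on $BG$; genuine equivariant spectra appear only in \S\ref{sec:tower}, where they are called genuine.

\section{Outline of the proof of Theorem \ref{thm:main}}

Any finite $G$-complex $A$ has an \emph{isotropy filtration}, with one step for each conjugacy class of subgroups $H$. The corresponding subquotient is $G_+\wedge_{NH}B_H$, where $NH$ is the normalizer and $B_H=A^H/\bigcup_{H'\supsetneq H}A^{H'}$ is a free $NH/H$-complex. For any $G$-space $X$,
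\begin{equation}\label{eq:layers}
[\Sigma^NG_+\wedge_{NH}B_H,\,X]^G=[\Sigma^NB_H,\,X^H]^{NH/H}.
\end{equation}
The length of this filtration does not depend on $A$, so uniform bounds for free complexes give uniform bounds in general.

There are four steps.
\begin{itemize}
\item[\underline{Step 1}.] Show that $e_V(d)\le d/(2p-2)+O(1)$ for all $G$ and $V$.
\item[\underline{Step 2}.] Find an exponent for $S^{n\sigma}$ when $n$ is odd.
\item[\underline{Step 3}.] For $V$ as in Theorem \ref{thm:Cp}, find a homotopy class of infinite order in $(\Phi S^V)^{hC_p}$, where $\Phi$ is the $v_1$-periodic Bousfield--Kuhn functor.
\item[\underline{Step 4}.] Restrict this class to $S(W)$ and estimate the order of the result.
\end{itemize}

Step 1, in \S\ref{sec:upper}, combines Theorem \ref{thm:JT} with a theorem of Mathew. Step 2, in \S\ref{sec:sign}, uses the EHP sequence. We write a multiple of the identity as a sum of two self-maps. One has degree zero on fixed points and is controlled by Theorem \ref{thm:JT}. The other has underlying degree zero and is built from the equivariant Hopf map.

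Step 3, in \S\ref{sec:tower}, is the source of the unbounded torsion. The spectrum $\Phi S^V$ is annihilated by a power of $p$, but the nullhomotopy need not be equivariant. A character calculation shows that, rationally, the homotopy fixed points of its Goodwillie layers record the dimensions of both $V$ and $V^{C_p}$. For the representations in question these contributions cannot all cancel. Step 4, in \S\ref{sec:order}, comes down to the fact that $p$ is a unit times $(1-\zeta)^{p-1}$, for $\zeta$ a primitive $p$th root of unity.

The steps are assembled in \S\ref{sec:proof}. Theorem \ref{thm:selick} is proved in \S\ref{sec:end}.

\section{An upper bound}\label{sec:upper}

Fix $e$ and $N_0$ such that Theorem \ref{thm:JT} holds for all spheres of dimension at most $\dim V$.

\begin{proposition}\label{prop:upper}
There is a constant $C$, depending only on $G$, $V$ and $p$, with the following property. If $A$ is a finite $G$-complex of dimension at most $d$ and $N\ge N_0+d+2$, then $p^{\lfloor d/(2p-2)\rfloor+C}$ kills $[\Sigma^NA,S^V]^G$.
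\end{proposition}

We use the main theorem of \cite{mathew}. The device of applying it through the map $\Sph\to\HZ$ also comes from that paper.

\begin{theorem}[Mathew]\label{thm:mathew}
There is a constant $C_0$ such that, for all $d$, the identity map of $\tau_{[1,d]}\Sph_{(p)}$ is annihilated by $p^{\lfloor d/(2p-2)\rfloor+C_0}$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
View $G$-spaces as presheaves of spaces on the orbit category. As $\dim A\le d$,
\[
[\Sigma^NA,S^V]^G=[A,\tau_{\le d}\Omega^NS^V]^G.
\]
For $r\ge d+2$, the Freudenthal theorem identifies the $\infty$-category of $d$-truncated $r$-fold loop spaces with that of spectra having homotopy in degrees $[0,d]$. Hence $\tau_{\le d}\Omega^NS^V$ underlies a presheaf of connective spectra. Let $F$ be its $p$-localization. We must bound $[\Sigma^\infty A,F]$, computed in presheaves of spectra.

The $p^e$-th power map of $\Omega^{N_0}S^{V^H}_{(p)}$ is null. Looping the nullhomotopy $N-N_0\ge d+2$ times, we find that $p^e$ annihilates the identity of each spectrum $F(G/H)$. Consider the cofiber sequence of presheaves
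\[
\tau_{\ge1}\Sph\wedge F\longrightarrow F\longrightarrow\HZ\wedge F.
\]
Since $F$ is connective and $\dim A\le d$, we have
\[
[\Sigma^\infty A,\tau_{\ge1}\Sph\wedge F]=[\Sigma^\infty A,\tau_{[1,d]}\Sph\wedge F].
\]
By Theorem \ref{thm:mathew}, this group is killed by $p^{\lfloor d/(2p-2)\rfloor+C_0}$.

It remains to bound $[\Sigma^\infty A,\HZ\wedge F]$ by a constant. The $H$th step of the isotropy filtration contributes $\pi_0(M^{h\Gamma})$, where $\Gamma=NH/H$ and $M$ is the spectrum of maps from $B_H$ to $\HZ\wedge F(G/H)$. This is an $\HZ$-module with $\Gamma$-action, so restriction followed by transfer,
\[
\pi_0(M^{h\Gamma})\longrightarrow\pi_0M\longrightarrow\pi_0(M^{h\Gamma}),
\]
is multiplication by $|\Gamma|$. The middle group is annihilated by $p^e$. Each step is therefore annihilated by $|G|\,p^e$, and the number of steps depends only on $G$.
\end{proof}

\section{Odd multiples of the sign representation}\label{sec:sign}

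In this section $p=2$ and $G=C_2$, with generator $g$.

\begin{theorem}\label{thm:sign}
Let $n$ be odd. There are integers $e'$ and $N_1$ such that $2^{e'}$ kills $[\Sigma^NB,S^{n\sigma}]^G$ for every finite free $G$-complex $B$ and every $N\ge N_1$.
\end{theorem}

The underlying space of $S^\sigma$ is a circle, so for free $B$ we have
\begin{equation}\label{eq:circle}
[\Sigma^NB,S^\sigma]^G=0\qquad(N\ge2).
\end{equation}
We may thus assume that $n\ge3$. Write $S=S^{n\sigma}$ and $Y=\Sigma S\wedge S=S^{1+2n\sigma}$.

A $G$-self-map $\phi$ of $S^{j+m\sigma}$, with $j\ge1$ and $m\ge2$, has a \emph{bidegree} $(\deg\phi,\deg\phi^G)$. By the equivariant Hopf theorem \cite{tomdieck}, the bidegree identifies the homotopy classes of such maps with the pairs of integers of equal parity. It takes sums to sums and composites to products. We write $[r]$ for the map of bidegree $(r,r)$.

The Hopf map $S(\mathbb{C}^2)\to\mathbb{C}P^1$ commutes with complex conjugation. It is thus a $G$-map $\eta\colon S^{1+2\sigma}\to S^{1+\sigma}$, and it has degree $\pm2$ on fixed points. Composing suspensions of it gives maps
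\[
\eta^j\colon S^{1+(m+j)\sigma}\longrightarrow S^{1+m\sigma}\qquad(m\ge1)
\]
of degree $\pm2^j$ on fixed points. Theorem \ref{thm:sign} rests on two lemmas.

\begin{lemma}\label{lem:coinduced}
There is a $G$-map $f\colon S\to S$ of underlying degree $k>0$ that is constant on $S^G$ and factors through $S^n\times S^n$, where $G$ exchanges the factors.
\end{lemma}

\begin{lemma}\label{lem:linear}
Let $B$ be a finite free $G$-complex and let $N\ge2$. The following identities hold on $[\Sigma^NB,Y]^G$.
\begin{enumerate}[\normalfont(a)]
\item $(2\phi+\psi)_*=(2\phi)_*+\psi_*$ for all $G$-self-maps $\phi,\psi$ of $Y$.
\item $[r]_*$ is multiplication by $r$ whenever $r$ is a positive multiple of $4$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sign} assuming Lemmas \ref{lem:coinduced} and \ref{lem:linear}]
Take $e$ and $N_0\ge2$ as in Theorem \ref{thm:JT} for $S^n$, and let $N\ge N_0$. Since $[\Sigma^NB,S^n\times S^n]^G=[\Sigma^NB,S^n]$, the image of $f_*$ in $[\Sigma^NB,S]^G$ is killed by $2^e$.

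The James construction and the combinatorial James--Hopf map give a sequence $S\to JS\to J(S\wedge S)$ with constant composite. It is natural in $S$, and therefore equivariant. On underlying spaces it is a fiber sequence, because $n$ is odd. As $B$ is free, we obtain an exact sequence
\[
[\Sigma^{N+2}B,Y]^G\xrightarrow{\ \mathrm P\ }[\Sigma^NB,S]^G\xrightarrow{\ \mathrm E\ }[\Sigma^{N+1}B,\Sigma S]^G,
\]
natural for $G$-maps between spheres $S^{m\sigma}$ with $m$ odd. It suffices to bound the images of $\mathrm E$ and $\mathrm P$.

\emph{The image of $\mathrm E$.} Let $\Delta\colon S\to S\wedge S$ be the diagonal. The self-maps
\[
f_1=\Sigma f,\qquad f_2=\eta^n\circ\Sigma\Delta
\]
of $\Sigma S$ have bidegrees $(k,0)$ and $(0,\pm2^n)$, so $[2^nk]=2^nf_1\pm kf_2$. Let $\alpha\in[\Sigma^NB,S]^G$. The reduced diagonal of $\Sigma^NB$ is equivariantly null, so $\Delta\circ\alpha=(\alpha\wedge\alpha)\circ\Delta=0$. Hence $f_2\circ\mathrm E\alpha=0$. Precomposition with the suspension $\mathrm E\alpha$ is additive, and so
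\[
2^nk\cdot\mathrm E\alpha=2^n\,\mathrm E(f_*\alpha).
\]
Thus $2^{e+n}k$ annihilates the $2$-localized image of $\mathrm E$.

\emph{The image of $\mathrm P$.} Let $i\colon S^\sigma\to S$ be the inclusion. The self-maps
\[
f_3=\Sigma(f\wedge f),\qquad f_4=\Sigma(i\wedge i)\circ\eta^{2n-2}
\]
of $Y$ have bidegrees $(k^2,0)$ and $(0,\pm2^{2n-2})$. Naturality for $f$ gives $\mathrm Pf_{3*}=f_*\mathrm P$. Naturality for $i$, together with \eqref{eq:circle}, gives $\mathrm Pf_{4*}=0$. Put $r=2^{2n}k^2$. Comparing bidegrees,
\[
[r]=f_3\circ[2^{2n}]+f_4\circ[\pm4k^2],
\]
and the first summand is twice a self-map. By Lemma \ref{lem:linear}, every $\gamma\in[\Sigma^{N+2}B,Y]^G$ satisfies
\[
r\,\mathrm P\gamma=\mathrm P([r]_*\gamma)=f_*\mathrm P([2^{2n}]_*\gamma).
\]
Thus $2^er$ annihilates the $2$-localized image of $\mathrm P$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coinduced}]
Identify the underlying space of $S$ with $S^n=D^n/S^{n-1}$. The $G$-space $S^n\times S^n$ is obtained from $S^n\vee S^n=G_+\wedge S^n$ by attaching $D^n\times D^n$ along its boundary, which is $S^{n-1+n\sigma}$. A nonequivariant map $\phi\colon S^n\to S$ determines a $G$-map $G_+\wedge S^n\to S$. The obstruction to extending this over the product is an element
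\[
o(\phi)\in\Pi=[S^{n-1+n\sigma},S]^G.
\]

The group $\Pi$ is finite. Indeed, $\pi_{n-1}(S^G)=0$, so $\Pi$ is a quotient of $[\Sigma^nS(n\sigma)_+,S]^G$. The latter group is finitely generated. Since $S(n\sigma)$ is connected, its rationalization is $(\pi_nS\otimes\Q)^G$. This vanishes, because $g$ acts on $S$ with degree $-1$.

Let $M=|\Pi|$, and let $\phi$ be obtained by coning a self-map of $S^{n-1}$ of degree $2M$. The product of this cone with itself restricts to a self-map $\theta$ of $\partial(D^n\times D^n)$, and $o(\phi)=o(\mathrm{id})\circ\theta$. The bidegree of $\theta$ is $(4M^2,2M)=M\cdot(4M,2)$, so $\theta$ is divisible by $M$. Hence $o(\phi)=0$.

We obtain a $G$-map $S^n\times S^n\to S$ with degrees $2M$ and $-2M$ on the two axes. Let $f$ be its composite with $x\mapsto(x,gx)$. Then $f$ has degree $4M$. It is constant on $S^G=S^0$ because the fixed set of $S^n\times S^n$ is connected.
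\end{proof}

The nonequivariant form of Lemma \ref{lem:linear}(b) is classical, as is the method of testing on products of spheres; see \cite{cohen}. We give the argument in full because $Y$ is not an equivariant double suspension.

\begin{proof}[Proof of Lemma \ref{lem:linear}]
(a) Regard $Y$ as the unit sphere of $\R^2\oplus2n\sigma$, with basepoint $y_0$, and let $s_x$ denote reflection in $x^\perp$. The map
\[
\mu\colon Y\times Y\to Y,\qquad\mu(x,y)=s_xs_{y_0}(y)
\]
is equivariant and is the identity on the second axis. On the first axis it is $[2]$, since both $Y$ and $Y^G$ have odd dimension. Hence $\mu\circ(\alpha,\beta)=[2]\circ\alpha+\beta$ for all maps $\alpha,\beta$ out of a suspension. In particular $2\phi+\psi=\mu\circ(\phi,\psi)$, and
\[
(2\phi+\psi)\circ\gamma=\mu\circ(\phi\gamma,\psi\gamma)=(2\phi)\circ\gamma+\psi\circ\gamma.
\]

(b) By (a), it is enough to treat $r=4$. Put $Z=S^{2n\sigma}$, so that $Y=\Sigma Z$, and replace $\Omega Y$ by an equivalent topological group with $G$-action.

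The group $[Z^{\times m},\Omega Y]^G$ is nilpotent, by Whitehead's argument \cite{whitehead}. To spell this out, let $F_j$, for $j\ge-1$, consist of the classes that are trivial on the union of the fixed set and the $j$-skeleton. The quotient by $F_{-1}$ is abelian, since $(\Omega Y)^G\simeq\Z$. Suppose that $b\in F_{j-1}$ and that $a$ is arbitrary. On each free $j$-cell, $a$ can be deformed to the constant map, because the underlying space of $\Omega Y$ is connected. The commutator $[a,b]$ is therefore null on that cell relative to its boundary. So $[a,b]\in F_j$, and the $F_j$ form a finite central series.

Let $x_i\in[Z^{\times m},\Omega Y]^G$ be the $i$th projection followed by $Z\to\Omega\Sigma Z$. Let $\Gamma$ be the subgroup generated by the $x_i$, with lower central series $\Gamma=\Gamma_1\supseteq\Gamma_2\supseteq\cdots$. The commutators $[x_i,x_j]$ and $[[x_i,x_j],x_l]$ are pulled back from Samelson products defined on $Z^{\wedge2}$ and $Z^{\wedge3}$. Since $2n\sigma$ is a complex representation, any permutation of the factors of $Z^{\wedge t}$ is equivariantly homotopic to the identity, through $U(t)$. Hence both commutators are unchanged by permuting their indices.

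It follows that $[x_i,x_j]^2=1$. In $\Gamma_3/\Gamma_4$, each generator $[[x_i,x_j],x_l]$ then has trivial square, by bilinearity, and trivial cube, by the Jacobi identity. So $\Gamma_3=\Gamma_4$, and nilpotence gives $\Gamma_3=1$. We conclude that
\begin{equation}\label{eq:fourth}
(x_1\cdots x_m)^4=x_1^4\cdots x_m^4\prod_{i<j}[x_j,x_i]^6=x_1^4\cdots x_m^4.
\end{equation}

Let $\iota_m\colon J_mZ\to\Omega Y$ be the canonical map from the $m$th stage of the James construction. The two ends of \eqref{eq:fourth} are the pullbacks to $Z^{\times m}$ of the fourth power of $\iota_m$ and of $\Omega[4]\circ\iota_m$. This pullback is injective on $[J_mZ,\Omega Y]^G$. That follows by induction on $m$ from the cofiber sequence $J_{m-1}Z\to J_mZ\to Z^{\wedge m}$, since $\Sigma Z^{\times m}\to\Sigma Z^{\wedge m}$ has an equivariant homotopy section. Thus $\Omega[4]\circ\iota_m$ is the fourth power of $\iota_m$.

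Finally, $JZ\to\Omega Y$ is an underlying equivalence. Every $G$-map from the finite free complex $\Sigma^{N-1}B$ to $\Omega Y$ therefore factors up to homotopy through some $\iota_m$.
\end{proof}

\section{Characters of the Goodwillie tower}\label{sec:tower}

In this section and the next, $G=C_p$ with generator $g$, and $V$ is as in Theorem \ref{thm:Cp}. Put $n=\dim V$ and $v=\dim V^G$. Then $n>v$, and either $v\ge1$, or $v=0$ and $n$ is even.

Let $\Phi$ be the Bousfield--Kuhn functor of height one, from pointed spaces to $K(1)$-local spectra. We use the following standard properties \cite{bousfield,kuhn}.
\begin{itemize}
\item $\Phi$ preserves finite homotopy limits, and $\Phi\Omega^\infty\simeq L$.
\item The mod $p^r$ homotopy groups of $\Phi X$ are the colimits of those of $X$ along an Adams self-map.
\end{itemize}

For a finite group $\Gamma$ and a $K(1)$-local spectrum $F$ with $\Gamma$-action, set
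\[
K^\Gamma_*(F)=\pi_*\bigl(L(K\wedge F)^{h\Gamma}\bigr).
\]
This is a $K^0(B\Gamma)$-module on which $\Z_p^\times$ acts by Adams operations, and it receives a Hurewicz map from $\pi_*(F^{h\Gamma})$. For $\Gamma=G$ the coefficient ring is
\[
R=K^0(BG)=\Z_p[z]/(z^p-1).
\]
We make $\Q_p(\zeta)$ an $R$-algebra by sending $z$ to a primitive $p$th root of unity $\zeta$.

\begin{theorem}\label{thm:class}
Each $K^G_i(\Phi S^V)$ is a finitely generated $\Z_p$-module. For some $i$, there is a class $x\in\pi_i((\Phi S^V)^{hG})$ with nonzero image in $K^G_i(\Phi S^V)\otimes_R\Q_p(\zeta)$.
\end{theorem}

By $K(1)$-local Tate vanishing \cite{gs,hs}, the norm $L(F_{h\Gamma})\to F^{h\Gamma}$ is an equivalence. Consequently $K^\Gamma_*(F)=\pi_*L(K\wedge F^{h\Gamma})$. This lets us produce homotopy classes from $K$-theory.

\begin{lemma}\label{lem:lift}
If $y\in K_i^\Gamma(F)$ is fixed by all Adams operations, then $2y$ is in the Hurewicz image.
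\end{lemma}

\begin{proof}
For odd $p$, a $K(1)$-local spectrum $X$ is the fiber of $\psi^r-1$ on $L(K\wedge X)$, where $r$ topologically generates $\Z_p^\times$. For $p=2$ it is the fiber of $\psi^3-1$ on $L(KO\wedge X)$. The realification of $y$ is fixed by $\psi^3$, and its complexification is $y+\psi^{-1}y=2y$.
\end{proof}

\begin{construction}
Let $u=p-[G]$ in the Burnside ring of $G$. Its image in $R$ is $p-(1+z+\cdots+z^{p-1})$. It is fixed by the Adams operations, and $u/p$ is the idempotent cutting out the factor $\Q_p(\zeta)$ of $R\otimes\Q$.

For a finite-dimensional $\Q_p$-representation $M$ of $\Z_p^\times$, let $M^{\mathrm{un}}$ be the generalized eigenspace of the trivial character. This is an exact functor of $M$. If $F$ has a $G$-action and each $K_i^G(F)$ is finitely generated, define
\[
h_i(F)=u\cdot\bigl(K_i^G(F)\otimes\Q\bigr)^{\mathrm{un}}.
\]
Then $h_*$ takes cofiber sequences to long exact sequences.
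\end{construction}

The next lemma is a form of the character theory for $K$-theory of finite groups (compare \cite{hkr}). Here $Z^{\Phi C}$ denotes geometric fixed points.

\begin{lemma}\label{lem:character}
Let $\Gamma=G\times\Sigma_k$, and let $Z$ be a finite genuine $\Gamma$-spectrum. Then each $K^G_i(L(Z_{h\Sigma_k}))$ is finitely generated, and
\[
h_*(L(Z_{h\Sigma_k}))\cong\bigoplus_{(C)}H_*(Z^{\Phi C};\Q_p)^{NC},
\]
where $(C)$ runs over the conjugacy classes of cyclic $p$-subgroups of $\Gamma$ that surject onto $G$.
\end{lemma}

\begin{proof}
Tate vanishing identifies $K_*^G(L(Z_{h\Sigma_k}))$ with $K_*^\Gamma(LZ)$. For $Z=\Gamma/H_+$ this is $K^{-*}(BH)$, and finite generation follows by induction on cells. By the rational splitting of genuine spectra \cite[Appendix A]{gm},
\[
\pi_*^\Gamma(Z)\otimes\Q_p\cong\bigoplus_{(C)}H_*(Z^{\Phi C};\Q_p)^{NC},
\]
the sum being over all conjugacy classes of subgroups. Let $c_*(Z)$ be the part indexed by cyclic $p$-subgroups. The Hurewicz map gives a natural transformation of homology theories
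\[
c_*(Z)\longrightarrow\bigl(K_*^\Gamma(LZ)\otimes\Q\bigr)^{\mathrm{un}}.
\]

We check that it is an isomorphism for $Z=\Gamma/H_+$. By Atiyah's completion theorem, $K^1(BH)=0$, and $K^0(BH)\otimes\Q$ is the ring of Galois-equivariant $\Q_p(\mu_{p^\infty})$-valued class functions on the $p$-elements of $H$. On this ring $(\psi^r\chi)(y)=\chi(y^r)$. An open subgroup of $\Z_p^\times$ therefore acts on $K^{-2w}(BH)\otimes\Q$ through the character $r\mapsto r^w$. So the target is concentrated in degree $0$, where it is the space of $\Q_p$-valued functions on conjugacy classes of cyclic $p$-subgroups of $H$. The source is the same space, and the map is the identity: the character of a finite $H$-set counts fixed points.

The transformation is thus an isomorphism for all finite $Z$. On the summand indexed by $C$, the element $u$ acts by $p$ if $C$ surjects onto $G$, and by $0$ otherwise.
\end{proof}

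We apply this to the Goodwillie tower $\{P_kX\}$ of the identity functor, with layers $D_kX$. Let $\Pi_k$ be the poset of partitions of $\{1,\dots,k\}$ other than the finest and the coarsest. For $k\ge2$, let $T_k$ be the reduced suspension of the unreduced suspension of $|\Pi_k|$, and let $T_1=S^0$. Each $T_k$ is nonequivariantly a wedge of $(k-1)$-spheres. Writing $\mathbb D$ for Spanier--Whitehead duality, there is a natural equivalence \cite{johnson,am}
\[
D_kX\simeq\Omega^\infty\bigl((\mathbb DT_k\wedge X^{\wedge k})_{h\Sigma_k}\bigr).
\]
We need the following case of the main theorem of \cite{am}; see \cite[\S3]{ac} and \cite[\S8]{kuhn} for the formulation using $\Phi$.

\begin{theorem}[Arone--Mahowald]\label{thm:AM}
If $X$ is a sphere of dimension at least $2$, then $\Phi X\to\Phi P_{2p}X$ is an equivalence. If the dimension is odd, then $\Phi D_kX\simeq0$ unless $k=1$ or $k=p$.
\end{theorem}

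By naturality, $G$ acts on the tower of $S^V$. Its layers are $\Phi D_kS^V\simeq L((Z_k)_{h\Sigma_k})$, where
\[
Z_k=\mathbb DT_k\wedge S^{V\otimes\R^k}
\]
is a finite genuine $G\times\Sigma_k$-spectrum.

\begin{lemma}\label{lem:degrees}
Let $k\le2p$. Then $h_i(\Phi D_kS^V)$ vanishes except possibly in the following cases:
\[
i=k(v-1)+1;\qquad k=p\text{ and }i=n-1;\qquad k=2p\text{ and }i=2n-2.
\]
Moreover $h_v(\Phi D_1S^V)\neq0$, and if $v=0$ then $h_{n-1}(\Phi D_pS^V)\ne0$.
\end{lemma}

\begin{proof}
Each subgroup $C$ in Lemma \ref{lem:character} has a generator $(g,\tau)$, where $\tau\in\Sigma_k$ has $p$-power order. A cycle of $\tau$ of length $\ell$ contributes a copy of $V^{g^\ell}$ to $(V\otimes\R^k)^C$. If $\tau$ has $a$ fixed points and $b$ nontrivial cycles, it follows that
\[
Z_k^{\Phi C}\simeq\mathbb D(T_k^\tau)\wedge S^{av+bn}.
\]
There are five possibilities for $\tau$. (Fixed points of partition complexes are studied in general in \cite{adl}; we treat these cases directly.)
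\begin{enumerate}[(1)]
\item $\tau=1$. The homology lies in degree $kv-(k-1)$.
\item $\tau$ is a $p$-cycle and $k=p$. Then $\Pi_k^\tau$ is empty, $T_k^\tau=S^1$, and the homology lies in degree $n-1$.
\item $\tau$ is a $p$-cycle and $k>p$. Let $O$ be the nontrivial orbit, and let $\pi_O$ be the partition whose only non-singleton block is $O$. In an invariant partition $\pi$, either $O$ lies in a single block or its points are all singletons. So $\pi\vee\pi_O\in\Pi_k^\tau$, and the inequalities $\pi\le\pi\vee\pi_O\ge\pi_O$ contract $\Pi_k^\tau$. There is no homology.
\item $\tau$ is a product of two $p$-cycles, with orbits $O$ and $O'$, and $k=2p$. Then $\Pi_k^\tau$ consists of the contractible component $\{\pi_O,\pi_{O'},\pi_O\vee\pi_{O'}\}$ and $p$ isolated points, the equivariant matchings of $O$ with $O'$. So $T_k^\tau$ is a wedge of $2$-spheres, and the homology lies in degree $2n-2$.
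\item $p=2$ and $\tau$ is a $4$-cycle. Then $\Pi_4^\tau$ is a point, and there is no homology.
\end{enumerate}
This proves the vanishing statement. For $k=1$ the only summand is the reduced homology of $S^v$, with trivial action.

Suppose that $v=0$, and consider case (2). The normalizer of $C$ is $G\times\langle\tau\rangle$, which acts trivially on $T_p^\tau$. As $n$ is even, $V$ has an invariant complex structure, so the normalizer preserves the orientation of $(V\otimes\R^p)^C$. This summand is therefore a copy of $\Q_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Finite generation follows from Theorem \ref{thm:AM} and Lemma \ref{lem:character}. We claim that $h_i(\Phi S^V)\neq0$ for some $i$.

If $v\ge1$, every degree listed in Lemma \ref{lem:degrees} is at least $v$. So $h_{v-1}$ vanishes on the fiber of $\Phi S^V\to\Phi D_1S^V$, and $h_v(\Phi S^V)$ surjects onto $h_v(\Phi D_1S^V)\ne0$.

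If $v=0$, then $n\ge2$. The layers with $k<p$ contribute only in degrees $1-k\le0$. Hence $h_n(\Phi P_{p-1}S^V)=0$, and the nonzero group $h_{n-1}(\Phi D_pS^V)$ injects into $h_{n-1}(\Phi P_pS^V)$. The layers with $p<k\le2p$ contribute only in negative degrees and in degree $2n-2$, so not in degree $n-2$. Hence $h_{n-1}(\Phi S^V)$ surjects onto $h_{n-1}(\Phi P_pS^V)$. This proves the claim.

Commuting unipotent operators on a nonzero finite-dimensional vector space have a common nonzero fixed vector. Choose one in $h_i(\Phi S^V)$. By finite generation, a nonzero multiple of it comes from an Adams-invariant element of $K^G_i(\Phi S^V)$. Now apply Lemma \ref{lem:lift}.
\end{proof}

\section{Elements of large order}\label{sec:order}

Let $x$ be a class as in Theorem \ref{thm:class}. The image $\Lambda$ of $K^G_i(\Phi S^V)$ in $K^G_i(\Phi S^V)\otimes_R\Q_p(\zeta)$ is a finitely generated free $\Z_p[\zeta]$-module. Let $\bar x\in\Lambda$ be the image of $x$, and let $\nu(x)$ be the largest integer $\nu$ such that $\bar x\in(1-\zeta)^\nu\Lambda$.

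If $W^G=0$, then $G$ acts freely on $S(W)$. Let $M_W$ denote the space of pointed $G$-maps $S(W)_+\to S^V$.

\begin{proposition}\label{prop:lower}
Suppose that $W^G=0$ and $\dim W\ge2k$. If $p^j$ kills $\pi_N(M_W)$ for all large $N$, then
\[
j(p-1)\ge k-\nu(x).
\]
\end{proposition}

The use of $v_1$-periodic groups to bound exponents from below is standard; see \cite{dm}. We need a version that loses no powers of $p$.

\begin{lemma}\label{lem:periodic}
If $p^j$ kills $\pi_N(M_W)$ for all large $N$, then $p^j$ annihilates $\pi_*\Phi M_W$.
\end{lemma}

\begin{proof}
For $r\ge2$ and large $N$, the universal coefficient sequence
\[
0\to\pi_N(M_W)/p^r\to\pi_N(M_W;\Z/p^r)\to\pi_{N-1}(M_W)[p^r]\to0
\]
splits \cite{barratt}, so its middle term is annihilated by $p^j$. The same then holds for the colimit $\pi_*(\Phi M_W;\Z/p^r)$, and for its subgroup $\pi_*(\Phi M_W)/p^r$. Thus every element of $p^j\pi_*\Phi M_W$ is divisible by all powers of $p$. But $\Phi M_W$ is built from finitely many shifts of $\Phi S^n$, so by Theorem \ref{thm:JT} its homotopy is annihilated by some power of $p$.
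\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Write $F=\Phi S^V$. Since $S(W)$ is a finite free $G$-complex and $\Phi$ preserves finite limits,
\[
\Phi M_W\simeq\mathrm{map}(S(W)_+,F)^{hG}.
\]
The cofiber sequence $S(W)_+\to S^0\to S^W$ therefore gives a fiber sequence
\[
\mathrm{map}(S^W,F)^{hG}\longrightarrow F^{hG}\longrightarrow\Phi M_W.
\]
By Lemma \ref{lem:periodic}, $p^jx$ lifts to the first term. Choose a subrepresentation $W'\subseteq W$ that is a sum of $k$ nontrivial complex characters; for $p=2$ this is $2k\sigma$. Then $p^jx$ also lifts to $\mathrm{map}(S^{W'},F)^{hG}$.

The Thom isomorphism identifies
\[
K^G_i(\mathrm{map}(S^{W'},F))\longrightarrow K_i^G(F)
\]
with multiplication by the Euler class of $W'$. That class is a product of $k$ factors $1-z^a$ with $p\nmid a$, so it maps to a unit times $(1-\zeta)^k$. Hence $p^j\bar x\in(1-\zeta)^k\Lambda$. Since $p$ is a unit times $(1-\zeta)^{p-1}$, this says that $j(p-1)+\nu(x)\ge k$.
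\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with groups of prime order.

\begin{proof}[Proof of Theorem \ref{thm:Cp}]
Trivial summands of $W$ do not affect $e^G(V;W)$, so assume that $W^G=0$, and put $d=\dim W$. The upper bound is Proposition \ref{prop:upper} with $A=S^W$. For the lower bound we use the exact sequence
\begin{equation}\label{eq:compare}
\pi_{N+1}(S^{V^G})\to\pi_{N+1}(M_W)\to\pi^G_{W+N}(S^V)\to\pi_N(S^{V^G}).
\end{equation}
Let $e$ be as in Theorem \ref{thm:JT} for $S^{V^G}$. Then $\pi_N(M_W)$ is killed by $p^j$ for all large $N$, where $j=e^G(V;W)+e$. Proposition \ref{prop:lower} gives
\[
e^G(V;W)\ge\frac{\lfloor d/2\rfloor-\nu(x)}{p-1}-e,
\]
and neither $x$ nor $e$ depends on $W$.
\end{proof}

From here on $G$ is any finite group.

\begin{proposition}\label{prop:bounded}
Suppose that $V$ satisfies condition {\normalfont(i)} or {\normalfont(ii)} of Theorem \ref{thm:main}. There are integers $e''$ and $N_2$ such that $p^{e''}$ kills $[\Sigma^NA,S^V]^G$ for every finite $G$-complex $A$ and every $N\ge N_2$.
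\end{proposition}

\begin{proof}
Replacing $A$ by its orbit space under the kernel of the action on $V$, we may assume that $V$ is faithful. By \eqref{eq:layers}, it suffices to bound $[\Sigma^NB,S^{V^H}]^\Gamma$ uniformly, where $\Gamma=NH/H$ and $B$ is a finite free $\Gamma$-complex.

If $\Gamma'\subseteq\Gamma$ is normal of index prime to $p$ and $N\ge3$, then restriction is an isomorphism
\begin{equation}\label{eq:restrict}
[\Sigma^NB,S^{V^H}]^\Gamma_{(p)}\cong\bigl([\Sigma^NB,S^{V^H}]^{\Gamma'}_{(p)}\bigr)^{\Gamma/\Gamma'}.
\end{equation}
This is clear for a single free cell. It follows in general from the five lemma, because taking $\Gamma/\Gamma'$-invariants is exact on $p$-local groups.

In case (i), the order of $G$ is prime to $p$. Take $\Gamma'=1$ and apply Theorem \ref{thm:JT}.

Otherwise $p=2$ and $P=\{\pm1\}$ is central in $G$. If $H$ has even order, then it contains $-1$, so $V^H=0$ and the group in question vanishes. If $H$ has odd order, then its nontrivial irreducible real representations have even dimension, so $\dim V^H$ is odd. Moreover $P$ is a normal subgroup of odd index in $\Gamma$, and it acts on $V^H$ by scalars. Take $\Gamma'=P$ in \eqref{eq:restrict} and apply Theorem \ref{thm:sign}.
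\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (i) and (ii) pass to subgroups. If either holds, then $e_V(d)$ is bounded by Proposition \ref{prop:bounded}.

Suppose that neither holds. Proposition \ref{prop:upper}, applied to each subgroup, gives $e_V(d)\le d/(2p-2)+O(1)$. For the reverse inequality, let $\bar P\neq1$ be the image of $P$ in $O(V)$. We claim that $\bar P$ has a subgroup $C$ of order $p$ whose action on $V$ satisfies the hypothesis of Theorem \ref{thm:Cp}. If not, then $p=2$, the dimension of $V$ is odd, and $-1$ is the only involution in $\bar P$. An element of order $4$ would square to $-1$, which is impossible in odd dimension. So $\bar P=\{\pm1\}$, and this is case (ii).

Let $H\subseteq P$ be the preimage of $C$. Choose a representation $W$ of $C$ with $W^C=0$ and dimension $d$ or $d-1$, and regard it as a representation of $H$. Then $\pi^H_{W+N}(S^V)=\pi^C_{W+N}(S^V)$. By Theorem \ref{thm:Cp},
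\[
e_V(d)\ge e^C(V;W)\ge\frac d{2p-2}-O(1).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsubsection*{The three-sphere}
For $V=\lambda+1$ both estimates can be made exact.

\begin{proof}[Proof of Theorem \ref{thm:selick}]
The fixed set of $S^V$ is a circle, so \eqref{eq:compare} gives $\pi^G_{W+N}(S^V)\cong\pi_{N+1}(M_W)$ for $N\ge2$.

\emph{The upper bound.} Write $W=W_1\oplus\cdots\oplus W_m$ with $\dim W_i\le2p-2$, and filter $S(W)_+$ by the unit spheres of the partial sums. The $i$th subquotient is $S^U\wedge S(W_i)_+$, where $U=W_1\oplus\cdots\oplus W_{i-1}$. It suffices to show that $p$ kills
\[
[S^{U+1+N}\wedge S(W_i)_+,\,S^V]^G.
\]
This is a group of fiberwise pointed maps between sphere bundles over the lens space $Q=S(W_i)/G$, which has dimension at most $2p-3$. Its $p$-localization depends only on the fiberwise $p$-localizations of the bundles.

For odd $q$, the groups $\pi_{q+j}(S^q)_{(p)}$ vanish when $0<j<2p-3$. The classifying space for oriented pointed $S^q_{(p)}$-fibrations is therefore $(2p-3)$-connected. So the localized bundles with fibers $S^{U+1}$ and $S^V$ are trivial over $Q$. The $p$-localization of our group is thus $[\Sigma^{\dim U+1+N}Q_+,S^3]_{(p)}$. For $N\ge3$ this is annihilated by $p$, by Theorem \ref{thm:CMN}.

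\emph{The lower bound.} By Proposition \ref{prop:lower}, it is enough to find a class $x$ with $\nu(x)=0$. Theorem \ref{thm:AM} gives a fiber sequence
\[
\Phi S^V\longrightarrow LS^V\longrightarrow F,\qquad F=\Sigma\Phi D_pS^V.
\]
It is equivariant for the circle group, since $\lambda$ extends to the circle. The underlying spectrum of $F$ is the $K(1)$-localization of the triple suspension of a stunted $B\Sigma_p$, and $\pi_*L(K\wedge F)$ is a free $K_*$-module on one generator of odd degree \cite{am,thompson}. The homotopy fixed point spectral sequence for the circle acting on $L(K\wedge F)$ therefore collapses. Lifting a generator gives an equivariant equivalence $\Sigma K\simeq L(K\wedge F)$, with trivial action on the source. Hence $K_2^G(F)=0$, and $K^G_1(F)\cong R$ is torsion-free. We obtain an exact sequence
\[
0\longrightarrow K_1^G(\Phi S^V)\longrightarrow K_1^G(LS^V)\longrightarrow K_1^G(F).
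\]

The middle term is a free $R$-module on a Thom class $t$. For a suitable choice of $t$, the inclusion $S^1\to S^V$ of the fixed set has Hurewicz image $a=(1-z)t$. The element $a$ is fixed by the Adams operations and satisfies $ua=pa$, so its image in $K_1^G(F)\otimes\Q$ lies in $h_1(F)=h_0(\Phi D_pS^V)$. This group is zero by Lemma \ref{lem:degrees}, as $v=1$ and $n=3$. Hence $a\in K_1^G(\Phi S^V)$.

On the other hand, the underlying spectrum of $\Phi S^V$ is annihilated by a power of $p$. Every element of $K_1^G(\Phi S^V)$ thus restricts to zero in $\pi_1L(K\wedge S^3)=\Z_p$, and so lies in $(1-z)Rt$. It follows that
\[
K_1^G(\Phi S^V)=Ra\cong\Z_p[\zeta].
\]
By Lemma \ref{lem:lift}, the generator $2a$ is the Hurewicz image of a class $x$, and $\nu(x)=0$.
\end{proof}

\subsubsection*{Questions}
The arguments above leave some finer points open.

\begin{question}
Theorem \ref{thm:main} takes a maximum over subgroups and representations. For a general finite group $G$ and a fixed $W$, does $e^G(V;kW)/k$ converge as $k\to\infty$? If so, can the limit be read off from the characters of $V$ and $W$?
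\end{question}

\begin{question}
What is the best exponent in Theorem \ref{thm:sign}? Our bound depends on the order of the group $\Pi$ in the proof of Lemma \ref{lem:coinduced}, and we have made no attempt to optimize it.
\end{question}

\begin{question}
Proposition \ref{prop:upper} requires $N$ to grow with $d$, whereas Theorem \ref{thm:selick} holds for all $N\ge3$. Does the general upper bound hold for all $N$ beyond a threshold depending only on $V$ and $p$?
\end{question}

\end{document}
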